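\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\oct}{\textsc{Odd Cycle Transversal}}
\newcommand{\mwc}{\textsc{Vertex Multiway Cut}}

\title{An elementary route to deterministic polynomial kernels\\ for two cut problems in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jansen, Pilipczuk, and van Leeuwen proved that the planar cases of \oct{} and \mwc{} have deterministic kernels of size polynomial in the deletion budget. We give a short, self-contained proof. Its core is a new argument for sparsifying a planar graph while keeping optimal Steiner trees. The algorithm runs logarithmically many rounds of breadth-first search, each of which adds shortest paths at the extreme edges between neighboring Voronoi cells. The analysis uses two exchange arguments and one potential function.
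\end{abstract}

\section{Introduction}

A \emph{polynomial kernel} for a parameterized problem is a polynomial-time algorithm that turns an instance with parameter $k$ into an equivalent instance of the same problem whose size and parameter are $k^{\Oh(1)}$. Two cut problems have been central to the study of this notion. In \oct{}, the task is to make a graph bipartite by deleting at most $k$ vertices. In \mwc{}, the graph comes with a set $T$ of terminals, and the task is to disconnect all terminals from each other by deleting at most $k$ non-terminals.

Kratsch and Wahlstr\"om~\cite{KW14,KW20} used matroid representations to obtain randomized polynomial kernels for the first problem, and for the second when $|T|$ is constant. Koana and Kumabe~\cite{KK} recently derandomized these kernels by algebraic means. For \mwc{} with arbitrarily many terminals, the best known bound in general graphs is $k^{\Oh(\log k)}$, due to Eiben, Sharma, and Wahlstr\"om~\cite{ESW}. For planar graphs, Jansen, Pilipczuk, and van Leeuwen proved the following.

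\begin{theorem}[\cite{JPvL}]\label{thm:main}
On planar graphs, both \oct{} and \mwc{} have deterministic polynomial kernels with respect to the parameter $k$.
\end{theorem}

To our knowledge, theirs is the only earlier proof that covers \mwc{}. It rests on a sparsification theorem for Steiner trees, which in turn uses the main structural results of Pilipczuk, Pilipczuk, Sankowski, and van Leeuwen~\cite{PPSvL}: an algorithm for short nice brick coverings, the existence of a core face avoided by all carves, and a bound on the perimeter of a union of mountains. We prove Theorem~\ref{thm:main} without these results and without matroids. We rely only on basic facts about plane graphs, on maximum flows, and on the NP-hardness of planar \textsc{Vertex Cover}.

\subparagraph{Techniques}
We keep the outer plan of~\cite{JPvL,PPSvL}. A solution is viewed as a Steiner forest in the radial graph, where face vertices cost nothing. The graph is cut open along a tree, as in~\cite{BKM}, and then sparsified.

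The new part is the sparsification in Section~\ref{sec:sparse}. The earlier proofs recurse into regions whose \emph{perimeter} is smaller by a constant factor, and most of their work goes into finding such regions. We never control perimeters. We grow a connected vertex set and measure the \emph{pieces into which it cuts an optimal tree}. One round enlarges the set by a constant factor and reduces the measure of every piece by a constant factor. After logarithmically many rounds all pieces are paths, and these can be replaced by shortest paths. Two ingredients have precedents. Separators made of shortest paths to the sites of a planar Voronoi diagram are used in~\cite{MP}. Trees consisting of two small ends joined by one long path are also the exceptional case in~\cite{JPvL,PPSvL}.

Sections~\ref{sec:oct} and~\ref{sec:mwc} derive the two kernels. For \oct{} we use, as does~\cite{JPvL}, the parity formulation of Fiorini et al.~\cite{FHRV}. For \mwc{} we cut along a locally shortest tree, which may be large. This removes the need for the outerplanarity layers and linear programming used in~\cite{JPvL}.

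\section{Preliminaries}

Graphs may have parallel edges, and $|H|$ is the number of edges of a graph $H$. The non-leaf vertices of a tree or path are called \emph{inner}. All algorithms are deterministic.

\textsc{Vertex Cover} is NP-hard on planar graphs~\cite{GJS}. It reduces to planar \oct{} by completing each edge to a triangle with a new vertex, and to planar \mwc{} by attaching a pendant terminal to each vertex. Thus every problem in NP has a polynomial-time reduction to each of our two planar problems. This gives a standard shortcut~\cite{BTY}, also used in~\cite{JPvL}.

\begin{observation}\label{obs:np}
To obtain a polynomial kernel for either planar problem, it suffices to compute in polynomial time an equivalent instance of size $k^{\Oh(1)}$ of some fixed problem in NP.
\end{observation}

\subsection{Planar graphs}

Let $G$ be a connected graph with at least one edge, drawn on the sphere, and let $F$ be its set of faces. Its \emph{radial graph} $R$ has vertex set $V(G)\cup F$, with one edge $vf$, drawn inside $f$, for each occurrence of $v$ on the boundary walk of $f$. The graph $R$ is connected, plane, and bipartite. Its drawing meets that of $G$ only in $V(G)$, and each face of $R$ contains exactly one edge of $G$. A face of $G$ is \emph{odd} if its boundary walk has odd length. Both parts of the next lemma are well known, and the first is from~\cite{FHRV}.

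\begin{lemma}\label{lem:radial}
Let $X\subseteq V(G)$.
\begin{enumerate}
\item[(a)] $G-X$ is bipartite if and only if every component of $R[X\cup F]$ contains an even number of odd faces.
\item[(b)] If $t$ and $t'$ lie in different components of $G-X$, then some cycle of $R[X\cup F]$ separates them on the sphere.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Deleting $X$ merges the faces in each component of $R[X\cup F]$ into one face. Its total boundary length is the sum of their lengths, minus two for each deleted edge inside it. A plane graph is bipartite exactly when each face has even total boundary length.

(b) Color a face of $R$ black if its edge of $G$ has an end in the component of $G-X$ containing $t$, and white otherwise. The edges of $R$ between black and white faces form a subgraph with all degrees even, which decomposes into cycles. All faces around a vertex of $G-X$ have the same color, so these cycles lie in $R[X\cup F]$. A generic curve from $t$ to $t'$ starts in black and ends in white. It therefore crosses one of the cycles an odd number of times.
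\end{proof}

Let $S$ be a subtree of a connected plane graph $R$, with $|S|\ge1$. To \emph{cut $R$ open along $S$}, slit the sphere along $S$. This gives a closed disk $\Delta$ and a gluing map $\pi$ from $\Delta$ onto the sphere. The graph $\widehat R=\pi^{-1}(R)$ is connected, and its outer face is bounded by the cycle $\pi^{-1}(S)$ of length $2|S|$. An edge of $S$ has two copies in $\widehat R$, a vertex $v$ of $S$ has $\deg_S(v)$ copies, and every other vertex or edge has one.

\section{Sparsification}\label{sec:sparse}

\subsection{Overview}

A \emph{partitioned graph} is a plane bipartite graph whose two color classes are called \emph{paid} and \emph{free}. The \emph{cost} of a subgraph is its number of paid vertices. In a radial graph the vertices of $G$ are paid and the faces are free. When we cut a graph open, copies keep their class. Our goal is the following variant of~\cite[Theorem~3.1]{JPvL}.

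\begin{theorem}\label{thm:sparse}
Given a partitioned graph $R$, a set $W\subseteq V(R)$, and an integer $b\ge1$, one can compute in polynomial time a set $Z\supseteq W$ of $\Oh((b|W|)^{177})$ vertices with the following property. If a nonempty set $A\subseteq W$ lies in a connected subgraph of $R$ of cost $c\le b$, then it lies in a connected subgraph of $R[Z]$ of cost at most $c$.
\end{theorem}

One subgraph is \emph{better} than another if it has smaller cost, or equal cost and fewer vertices. A tree $H\subseteq R$ with $|H|\ge1$ is \emph{optimal for} $A\subseteq V(H)$ if no connected subgraph containing $A$ is better. In that case all leaves of $H$ are in $A$. We call $H$ \emph{optimal} if it is optimal for its set of leaves. For a vertex set $U$, the \emph{$U$-pieces} of $H$ are its maximal subtrees with no inner vertex in $U$. They partition the edges of $H$, and a piece meets the other pieces only in its leaves.

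\begin{observation}\label{obs:pieces}
If $H$ is optimal for a subset of $U$, then every $U$-piece of $H$ is optimal and has all its leaves in $U$.
\end{observation}

Indeed, substituting a better connected subgraph containing the leaves of a piece would improve $H$.

A path in a tree $H$ is \emph{bare} if its inner vertices have degree two in $H$. The \emph{excess} $\ex(H)$ is the number of edges of $H$ outside a longest bare path. Our measure of progress is
\[
\mu(H)=\min\bigl\{\,|H|,\ \tfrac52\,\ex(H)\,\bigr\}.
\]
It is $0$ for paths and at least $1$ for all other trees. One round of the algorithm achieves the following.

\begin{lemma}\label{lem:round}
Let $R$ be a connected partitioned graph whose outer face is bounded by a cycle $C$, and let $r>0$ be rational. One can compute in polynomial time a set $U\supseteq V(C)$ such that
\begin{enumerate}
\item $R[U]$ is connected and $|U\setminus V(C)|\le 960\,|C|$;
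\item if $H$ is an optimal tree with all leaves on $C$ and $\mu(H)\le r$, then every $U$-piece $H'$ of $H$ has $\mu(H')\le\frac{11}{12}r$.
\end{enumerate}
\end{lemma}

The idea is to divide $C$ into short paths and to choose $U$ so that a piece stays within the Voronoi cells of two of them. If the leaves of the piece are far from $C$ in total, then much of $H$ has been cut off. If they are close to $C$, then they can be joined cheaply to the two short paths, and optimality forces the piece to have small excess.

\subsection{Two exchange arguments}

\begin{lemma}\label{lem:thin}
If every leaf of an optimal tree $H$ lies in one of two connected subgraphs $I,J\subseteq R$, then $\ex(H)\le4(|I|+|J|)$. Hence $\mu(H)\le10(|I|+|J|)$.
\end{lemma}
\begin{proof}
We may assume that both $I$ and $J$ contain a leaf, since one that does not can be replaced by a single leaf. Put $s=|I|+|J|$. Call a path of $H$ from a leaf in $I$ to a leaf in $J$ a \emph{spine}. A spine may be a single vertex.

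We first show that every spine $Q$ misses at most $2s$ edges of $H$. The set $V(I\cup J)\setminus V(Q)$ has at most $s$ vertices, say $p$ paid and $q$ free ones. The graph $Q\cup I\cup J$ is connected and contains all leaves of $H$. By optimality, $H$ has at most $p$ paid vertices outside $Q$. Root $H$ at $Q$. Each free vertex of $H$ outside $Q$ is either one of at most $q$ leaves, or the parent of a paid vertex outside $Q$. So $H$ has at most $2p+q\le2s$ vertices outside $Q$, and equally many edges.

Now choose spines $Q,Q'$ with as few common edges as possible. The common edges, if any, form a path, and at most $4s$ edges of $H$ are not common. Suppose that an inner vertex $v$ of this path has a third edge in $H$. That edge leads to a leaf, say in $I$. The path from this leaf to $v$, continued along $Q'$ to its end in $J$, is a spine sharing fewer edges with $Q$. This is a contradiction, so the common path is bare.
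\end{proof}

\begin{lemma}\label{lem:tail}
Let $z$ and $a$ be distinct leaves of an optimal tree $H$, and let $P$ be a bare path of $H$ starting at $z$. Then $|P|\le\dist_R(z,a)$.
\end{lemma}
\begin{proof}
Suppose that a path $Q$ from $z$ to $a$ is shorter than $P$. Delete from $H$ all vertices of $P$ but the last, and add $Q$. The result is connected and contains all leaves of $H$. We removed the first $|P|$ vertices of $P$ and added at most the first $|Q|$ vertices of $Q$. Both sequences start at $z$ and alternate between the classes. Hence the cost does not grow and the number of vertices drops, contradicting optimality.
\end{proof}

\subsection{From Lemma~\ref{lem:round} to Theorem~\ref{thm:sparse}}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
A path of cost at most $b$ has at most $2b$ edges. So we may delete all vertices at distance more than $2b$ from $W$ and treat the remaining components separately. Assume then that $R$ is connected and that $|W|\ge2$, as otherwise $Z=W$ works. For any partition of $W$ into two nonempty parts, the balls of radius $2b$ around the parts cover $R$, so the parts are at distance at most $4b+1$. We can therefore greedily build a tree $S_0$ that contains $W$ and has $s\le(4b+1)|W|$ edges.

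Put $r_i=10s\cdot(11/12)^i$. We compute trees $S_i$ with $V(S_0)\subseteq V(S_1)\subseteq\cdots$ and $|S_i|\le1921^i s$ such that
\begin{equation}\label{eq:inv}
\text{every $V(S_i)$-piece $H$ of a tree that is optimal for a subset of $W$ has $\mu(H)\le r_i$.}
\end{equation}
For $i=0$ this follows from Observation~\ref{obs:pieces} and Lemma~\ref{lem:thin}, with $I=S_0$ and $J$ a single vertex.

Given $S_i$, cut $R$ open along it and apply Lemma~\ref{lem:round} to $\widehat R$ and $r_i$, obtaining $U$. Let $S_{i+1}$ be a spanning tree of $R[\pi(U)]$. Then $|S_{i+1}|\le|S_i|+960\cdot2|S_i|=1921\,|S_i|$.

To maintain~\eqref{eq:inv}, consider a $V(S_i)$-piece $H$ as there. We may assume that it is not a path. Each of its edges then has an end outside $S_i$, so $H$ lifts to an isomorphic tree $\widehat H\subseteq\widehat R$ with all leaves on the outer cycle. The lift is optimal, because a better subgraph would project to a subgraph better than $H$. As $\pi^{-1}(\pi(U))=U$, the $V(S_{i+1})$-pieces of $H$ correspond to the $U$-pieces of $\widehat H$. Their measure is at most $r_{i+1}$, as required.

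Stop at the first $\ell$ with $r_\ell<1$. This takes $\Oh(\log s)$ rounds, and $|S_\ell|=\Oh(s^{88})$ because $1921<(12/11)^{87}$. For every two vertices of $S_\ell$ at distance at most $2b$ in $R$, choose a shortest path between them. Let $Z$ consist of the vertices of $S_\ell$ and of these paths. Then $|Z|=\Oh(s^{176}b)=\Oh((b|W|)^{177})$.

Let $A$ be as in the theorem. The case $|A|=1$ is trivial. Otherwise take a tree that is optimal for $A$, which has cost at most $c$. By~\eqref{eq:inv}, its $V(S_\ell)$-pieces are paths. They have length at most $2b$ and both ends in $S_\ell$. Replace each by the chosen path with the same ends. This does not increase the cost, since in a bipartite graph a shortest path between two given vertices is also a cheapest one.
\end{proof}

If $R[W]$ is connected, we can take $s<|W|$ and $b=|W|$. In particular, for the vertices of an outer face of length $L$ the proof gives $|Z|=\Oh(L^{177})$, where~\cite{JPvL} has $\Oh(L^{212})$.

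\subsection{Choosing the set $U$}

It remains to prove Lemma~\ref{lem:round}. Partition $V(C)$ into $m\le240|C|/r+1$ subpaths of $C$, called \emph{bases}, each with at most $r/240$ edges. Run a breadth-first search from $V(C)$. The \emph{spoke} of a vertex $v$ is its path to $C$ in the search forest. The length of the spoke is the \emph{depth} $d(v)=\dist_R(v,V(C))$. A base together with all spokes ending on it is a tree, called a \emph{cell}. The cells partition $V(R)$. A \emph{link} is an edge whose ends lie in different cells and both have depth at most $r/2$.

For each pair of cells joined by a link, we \emph{select} at most two of the links between them. If there is only one, we select it. Otherwise, contract the two cells, so that their links become parallel edges, and select the two that bound the outer face of this bundle. Together with paths in the two cells, these two links form a cycle that encloses all other links of the pair. We call this cycle the \emph{fence} of the pair.

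Let $U$ consist of $V(C)$ and the vertices on the spokes of all ends of selected links. Then $R[U]$ is connected, every vertex of $U$ has depth at most $r/2$, and every vertex of a fence is in $U$.

Every cell meets the outer face, so contracting all cells gives an outerplanar graph. Hence at most $2(m-1)$ pairs of cells are joined by a link. Each pair contributes at most four spokes, and so
\[
|U\setminus V(C)|\le 2(m-1)\cdot4\cdot\frac r2\le960\,|C|.
\]
This proves the first property in Lemma~\ref{lem:round}. For the second we need one more consequence of planarity.

\begin{lemma}\label{lem:fence}
Let $H'$ be a tree in $R$ with no inner vertex in $U$. If $H'$ contains a link, then all its vertices lie in the two cells joined by that link.
\end{lemma}
\begin{proof}
If some edge of $H'$ has both ends in $U$, then $H'$ is a single edge and we are done. Otherwise the link is not selected, so it is enclosed by the fence of its pair. The drawing of $H'$ with the leaves removed is connected and avoids the fence. Hence $H'$ lies in the closed disk bounded by the fence. Any third cell is connected, avoids the fence, and meets the outer face, so it is disjoint from this disk.
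\end{proof}

\subsection{Bounding the pieces}

\begin{proof}[Proof of the second property in Lemma~\ref{lem:round}]
Let $H$ and $H'$ be as in the statement. We may assume that $H'$ is not a path. By Observation~\ref{obs:pieces}, $H'$ is optimal and its leaves are in $U$.

We first name the part $B$ of $H$ that is counted by $\mu$. If $|H|\le r$, put $B=H$. Otherwise let $P$ be a longest bare path of $H$, and obtain $B$ by deleting the edges and inner vertices of $P$. In this case $|B|=\ex(H)\le2r/5$, and each end of $P$ has degree one or at least three in $H$.

In both cases $B$ is a forest with at most two components and at most $r$ edges. Its vertices of degree at most one are leaves of $H$, and so lie on $C$. Thus every vertex of $B$ lies on a path of length at most $r$ with both ends on $C$, and has depth at most $r/2$. Consequently,
\begin{equation}\label{eq:link}
\text{every edge of $B$ between different cells is a link.}
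\end{equation}

Let $\lambda$ be the number of edges of $B$ that are not in $H'$. If $B=H$, then $|H'|\le r-\lambda$. Otherwise $H'\cap P$ is empty or a bare path of $H'$, so $\ex(H')\le2r/5-\lambda$. Either way $\mu(H')\le r-\lambda$, and we may assume that $\lambda\le r/12$.

Let $A$ be the set of leaves of $H'$ that lie in $B$. Each $a\in A$ lies on $C$ or has an edge of $B$ that is not in $H'$. Following that edge to a leaf of $B$ gives a path from $a$ to $C$. Since $H$ is a tree, these paths are pairwise disjoint and use no edge of $H'$. Hence
\begin{equation}\label{eq:loss}
\sum_{a\in A}d(a)\le\lambda.
\end{equation}
The \emph{cluster} of a cell is the union of its base and the spokes of the vertices of $A$ in that cell. Clusters are connected. By~\eqref{eq:loss}, any one or two of them have at most $2r/240+r/12=11r/120$ edges in total. So Lemma~\ref{lem:thin} gives $\mu(H')\le11r/12$ whenever the leaves of $H'$ are covered by two clusters, or by one cluster and a single vertex.

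\medskip\noindent\emph{Case 1: every leaf of $H'$ is in $A$.}
If $H'\cap B$ contains a link, then $A$ lies in two cells by Lemma~\ref{lem:fence}. If not, then by~\eqref{eq:link} each of the at most two components of $H'\cap B$ lies in one cell. Either way, at most two clusters cover the leaves of $H'$.

\medskip\noindent\emph{Case 2: some leaf $z$ of $H'$ is an inner vertex of $P$.}
As $H'$ is not a path, $z$ is its only leaf outside $A$. Moreover, $H'$ is the union of the tree $H'\cap B$ and the bare path $H'\cap P$, which starts at $z$. If $A$ lies in one cell, then one cluster and the vertex $z$ cover the leaves, and we are done.

Otherwise $H'\cap B$ contains a link, by~\eqref{eq:link}. By Lemma~\ref{lem:fence}, $H'$ lies in two cells, and both meet $A$. So $z$ shares its cell with some $a\in A$. We have $d(z)\le r/2$ because $z\in U$, and $d(a)\le\lambda$ by~\eqref{eq:loss}. Going from $z$ to $a$ through their common base, Lemma~\ref{lem:tail} yields $|H'\cap P|\le r/2+r/240+\lambda$. Therefore
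\[
\mu(H')\le|H'|=|B|-\lambda+|H'\cap P|\le\frac{2r}5+\frac r2+\frac r{240}=\frac{217}{240}\,r<\frac{11}{12}\,r.\qedhere
\]
\end{proof}

\section{Odd Cycle Transversal}\label{sec:oct}

Let $(G,k)$ be a planar instance. We may assume that $k\ge1$ and that $G$ has an edge. Joining components by bridges creates no cycles, so we may also assume that $G$ is connected. Fix an embedding, with face set $F$ and radial graph $R$.

For $T\subseteq F$, a \emph{$T$-solution} is a set $X\subseteq V(G)$ with $|X|\le k$ such that every component of $R[X\cup F]$ contains an even number of elements of $T$. By Lemma~\ref{lem:radial}(a), we are looking for a $T$-solution where $T$ is the set of odd faces. Every element of $T$ has a neighbor in every $T$-solution, since it would otherwise form a component by itself.

\subsection{Bounding the number of terminals}

The rules below follow the pattern of those for \textsc{Dominating Set} in $K_{i,j}$-free graphs~\cite{PRS}. They change $T$ and leave the graph alone.

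\begin{lemma}\label{lem:oct-terminals}
Given $T\subseteq F$, one can in polynomial time either conclude that there is no $T$-solution, or find $T'\subseteq T$ of size $\Oh(k^3)$ such that the $T'$-solutions are exactly the $T$-solutions.
\end{lemma}
\begin{proof}
Apply the following rules exhaustively, giving priority to the first.
\begin{enumerate}
\item If distinct $u,v\in V(G)$ have at least $2k+3$ common neighbors in $T$, remove two of these from $T$.
\item If $v\in V(G)$ has at least $k(2k+2)+3$ neighbors in $T$, remove two of these from $T$.
\end{enumerate}
In the first rule, more than $2k$ common neighbors remain. Any third vertex is adjacent to at most two of them, as $R$ contains no $K_{3,3}$. So every solution, before or after the change, contains $u$ or $v$. In the second rule, more than $k(2k+2)$ neighbors of $v$ remain, and any other vertex is adjacent to at most $2k+2$ of them. So every solution, before or after the change, contains $v$.

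In both cases the two removed faces lie in one component of $R[X\cup F]$ for any such solution $X$. Their removal thus changes no parity, and the solutions stay the same. When no rule applies, a solution can exist only if $|T|\le k\,(k(2k+2)+2)$.
\end{proof}

\subsection{The kernel}

\begin{theorem}\label{thm:oct}
Planar \oct{} has a deterministic polynomial kernel.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:oct-terminals} to the set of odd faces. Unless it rejects, let $T$ be the resulting set. Apply Theorem~\ref{thm:sparse} to $R$ with $W=T$ and $b=k$, obtaining a set $Z$ of size $k^{\Oh(1)}$. Consider the following question: is there a set $X\subseteq Z\cap V(G)$ with $|X|\le k$ such that every component of $R[X\cup(F\cap Z)]$ contains an even number of elements of $T$?

Such a set is a $T$-solution, because adding the faces outside $Z$ adds no element of $T$ and splits no component. Conversely, let $X$ be a $T$-solution. For each component $K$ of $R[X\cup F]$ that meets $T$, take a connected subgraph of $R[Z]$ that contains $V(K)\cap T$ and has cost at most $\cost(K)$. Let $X'$ be the set of paid vertices of these subgraphs. Then $|X'|\le|X|$. Each component of $R[X'\cup(F\cap Z)]$ meets $T$ in a disjoint union of sets $V(K)\cap T$, all of even size.

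The question is therefore equivalent to the input instance. It belongs to NP and is specified by the partitioned graph $R[Z]$, the set $T$, and $k$. Observation~\ref{obs:np} completes the proof.
\end{proof}

\section{Vertex Multiway Cut}\label{sec:mwc}

A vertex set $X$ \emph{disconnects} two terminals if they lie in different components of $G-X$. The main step is the following covering lemma.

\begin{lemma}\label{lem:cover}
Given a connected planar graph $G$, a set $T$ of at least two terminals, and $k\ge1$, one can compute in polynomial time a set $Y\subseteq V(G)\setminus T$ of size $(k|T|)^{\Oh(1)}$ with the following property. For every $X\subseteq V(G)\setminus T$ with $|X|\le k$, some $X'\subseteq Y$ with $|X'|\le|X|$ disconnects every pair of terminals that $X$ disconnects.
\end{lemma}

\subsection{Choosing the tree to cut along}

Embed $G$, with face set $F$ and radial graph $R$. Let $S$ be a tree in $R$ that contains $T$ and has all its leaves in $T$. Its \emph{nodes} are the terminals and the vertices of degree at least three. The nodes divide $S$ into fewer than $2|T|$ paths, called \emph{segments}. Deleting the edges and inner vertices of a segment leaves two subtrees, its \emph{shores}.

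While some segment is not a shortest path in $R$ between its shores, replace it by such a path. This is the key-path exchange known from local search for Steiner trees~\cite{VSA}. It gives a smaller tree that still contains $T$ and has all its leaves in $T$. So in polynomial time we reach a tree $S$ in which every segment is a shortest path between its shores. Call a vertex of $S$ \emph{near} if its distance along $S$ to some node is at most $2k$.

\begin{observation}\label{obs:near}
Let $K$ be a connected subgraph of $R$ of cost at most $k$. Then the vertices of $K\cap S$ are all inner vertices of one segment, or they are all near.
\end{observation}
\begin{proof}
Suppose that the first alternative fails, and let $x\in V(K)$ be an inner vertex of a segment $P$. Then $K$ meets a shore of $P$, so $x$ has distance at most $2k$ from that shore. As $P$ is a shortest path between the shores, its part from $x$ to that shore has at most $2k$ edges. Hence $x$ is near. Nodes are near by definition.
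\end{proof}

\subsection{Covering the solutions}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
For each segment $P$, compute by maximum flow a smallest set $Y_P\subseteq V(G)\setminus T$ that disconnects the terminals in one shore of $P$ from those in the other. If there is no such set of size at most $k$, put $Y_P=\emptyset$.

Cut $R$ open along $S$, obtaining $\widehat R$ in the disk $\Delta$. Let $W$ be the set of copies of near vertices other than terminals. Each segment has $\Oh(k)$ near vertices, so their degrees in $S$ sum to $\Oh(k|T|)$, and $|W|=\Oh(k|T|)$. Apply Theorem~\ref{thm:sparse} to $\widehat R-\pi^{-1}(T)$, the set $W$, and $b=k+|W|$, obtaining $Z$. We output
\[
Y=\bigl(\pi(Z)\cap V(G)\bigr)\cup\bigcup_P Y_P.
\]

Let $X$ be as in the statement. By Lemma~\ref{lem:radial}(b), every pair of terminals disconnected by $X$ is separated on the sphere by a cycle of $R[X\cup F]$. Fix a component $K$ of $R[X\cup F]$ that contains a cycle separating two terminals. Every such cycle meets $S$. We will find $X_K\subseteq Y$ with $|X_K|\le\cost(K)$ that disconnects every pair of terminals separated by a cycle of $K$. The union of the sets $X_K$ is then the required $X'$. Observation~\ref{obs:near} leaves two cases.

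\medskip\noindent\emph{Case 1: $K$ meets $S$ only in inner vertices of one segment $P$.}
The shores of $P$ are connected and avoid $K$. So any cycle of $K$ that separates two terminals separates one shore from the other, and the two terminals lie in different shores. The paid vertices of such a cycle meet every path of $G$ between terminals in different shores. Hence $X_K=Y_P$ works.

\medskip\noindent\emph{Case 2: all vertices of $K\cap S$ are near.}
Let $D_1,\dots,D_p$ be the components of $\pi^{-1}(K)$, and let $A_j$ be the set of vertices of $D_j$ on the boundary of $\Delta$. Then $A_j\subseteq W$ and $\cost(D_j)\le b$. Also $A_j\ne\emptyset$, since $K$ is connected and meets $S$. Theorem~\ref{thm:sparse} gives a connected subgraph $D_j'$ of $\widehat R[Z]$ that contains $A_j$ and has $\cost(D_j')\le\cost(D_j)$.

Put $K'=\pi(D_1'\cup\dots\cup D_p')$, and let $X_K$ be the set of paid vertices of $K'$. Each vertex of $K-V(S)$ has exactly one copy, which lies in exactly one $D_j-A_j$. Therefore
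\[
|X_K|\le\cost(K\cap S)+\sum_j\cost(D_j'-A_j)\le\cost(K\cap S)+\sum_j\cost(D_j-A_j)=\cost(K).
\]

Let $C$ be a cycle of $K$ separating terminals $t$ and $t'$. Split $C$ at its vertices on $S$. Each part lifts to a walk in some $D_j$ with both ends in $A_j$. Replace this walk by a walk in $D_j'$ with the same ends. The two walks are homotopic with fixed ends in $\Delta\setminus\pi^{-1}(T)$, because a disk with some boundary points removed is simply connected. Projecting by $\pi$, we obtain a closed walk $C'$ in $K'$ that is homotopic to $C$ in the sphere minus $\{t,t'\}$. In particular, $C'$ is not contractible there.

The complement in the sphere of any $t$--$t'$ path of $G$ is simply connected, so $C'$ must meet every such path. It can only do so in a paid vertex. Thus $X_K$ disconnects $t$ and $t'$.
\end{proof}

\subsection{The kernel}

It is known that the number of terminals can be reduced to $2k$~\cite{CPPW}, see also~\cite{Razgon}. A quadratic bound suffices here, and it follows from the usual high-degree argument.

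\begin{theorem}\label{thm:mwc}
Planar \mwc{} has a deterministic polynomial kernel.
\end{theorem}
\begin{proof}
Let $(G,T,k)$ be a planar instance. Apply the following rules exhaustively, and decide the instance directly as soon as $k=0$.
\begin{enumerate}
\item Delete any component with at most one terminal.
\item If a non-terminal $v$ has paths to $k+2$ distinct terminals that are disjoint except at $v$, delete $v$ and decrease $k$ by one.
\end{enumerate}
The second rule can be tested by maximum flow. It is safe because $k$ vertices other than $v$ miss two of the paths, so every solution contains $v$.

Suppose that no rule applies and that $X$ is a solution. Each terminal has its own component of $G-X$, and by the first rule this component has a neighbor in $X$. By the second rule, a vertex of $X$ is adjacent to at most $k+1$ such components. We may therefore reject unless $|T|\le k(k+1)$.

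Apply Lemma~\ref{lem:cover} to each component of $G$, and let $Y$ be the union of the results. Then $|Y|=k^{\Oh(1)}$, and if there is a solution, there is one inside $Y$. Define $G'$ on the vertex set $Y\cup T$ by joining two vertices when $G$ has a path between them with no inner vertex in $Y\cup T$. A subset of $Y$ disconnects the same pairs of terminals in $G'$ as in $G$. So $(G',T,k)$ is an equivalent instance of \mwc{} in general graphs, of size $k^{\Oh(1)}$. Observation~\ref{obs:np} turns it into a planar instance.
\end{proof}

Theorems~\ref{thm:oct} and~\ref{thm:mwc} together prove Theorem~\ref{thm:main}.

\section{Conclusions}

We have favored short arguments over small bounds. In particular, Observation~\ref{obs:np} leaves the degree of the final kernels unspecified. The exponent of the sparsifier is determined by the constants $960$ and $11/12$ in Lemma~\ref{lem:round}, and it remains far from the quadratic bound asked for in~\cite{JPvL,PPSvL}. How small can this method make it?

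The proof of Lemma~\ref{lem:round} uses planarity twice: to count neighboring cells, and to confine a piece by a fence. It would be interesting to find a substitute for fences in graphs that exclude a fixed minor.

\end{document}
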